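# ABOUT THE LAWS OF SPATIAL COLLAPSE IN A SYSTEM OF BOSE PARTICLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combining correlated trial functions with estimates from below, we extend the sufficient condition of collapse $a_{\rm Born}<0$ to $a_{\rm Born}\le0$, the only exception being bounded positive definite potentials. For potentials with a core $r^{-s}$, $0<s<2$, we find the exact asymptotics of the ground-state energy throughout the transition at $a_{\rm Born}=0$. At the threshold itself, the energy behaves as $-CN^{(25-6s)/(25-8s)}$, which is $-CN^{19/17}$ for a difference of Yukawa potentials. One-particle trial functions cannot detect this collapse. For every smooth, rapidly decreasing potential that produces a collapse, we find the exact terms of orders $N^2$ and $N^{3/2}$.

## 1. Introduction

The Gross–Pitaevskii equation ties the collapse of a Bose gas to the sign of the scattering length $a$. Grinyuk and Bugaev [1] used one-particle trial functions to show that the $N$-particle Hamiltonian collapses whenever the Born length $a_{\rm Born}$ is negative, whatever the value of $a$. In statistical mechanics, this condition goes back to Fisher and Ruelle [2, 3]. For bounded continuous potentials the exact criterion is known: some distribution of particles must have a negative mean-field energy [3]. The same functional determines the $N^2$ term of the energy [4, 5].

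In the present paper, we go beyond the mean-field order and obtain matching upper and lower bounds. The main result is the law of the collapse transition for singular cores. Its closest predecessors are Foldy's formula [6] and Dyson's $N^{7/5}$ law [7] for charged bosons, proved by Lieb and Solovej [8, 9]. We also find the second term of the energy for smooth potentials, including the Gaussian potentials of [1]. To our knowledge, both laws are new.

## 2. Statement of the Problem

With $\hbar=1$ and particle mass $1/2$, the Hamiltonian in three dimensions is
$$H=T+\sum_{i<j}V(x_i-x_j),\qquad T=-\sum_{i=1}^N\Delta_i. \tag{1}$$
The potential is real, radial and integrable, and its negative part belongs to $L^{3/2}$. We write $\hat V(k)=\int Ve^{-ikx}dx$, $\int_k=(2\pi)^{-3}\int dk$ and $\langle k\rangle=(1+k^2)^{1/2}$. Thus $a_{\rm Born}=\hat V(0)/8\pi$.

The bosonic ground-state energy $E_N$ equals the infimum over functions without any symmetry. Moving clusters apart therefore shows that $E_N$ is subadditive. Since $E_1=0$, it is nonincreasing, and $E_N/N\to e_\infty:=\inf_N E_N/N$. *Collapse* means $e_\infty=-\infty$. For $\hat y\in L^1$, we shall often use
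$$\sum_{i<j}y(x_i-x_j)=\frac12\int_k\hat y\,\Big|\sum_je^{ikx_j}\Big|^2-\frac N2y(0). \tag{2}$$

**Theorem 1.** *Let $a_{\rm Born}\le0$. If $\hat V$ is negative somewhere, then $e_\infty=-\infty$. Otherwise $e_\infty=-\frac12\int_k\hat V$. Hence the system collapses unless $a_{\rm Born}=0$ and $V$ is bounded and positive definite.*

This preliminary statement is close to Lieb's high-density analysis [10].

To describe the transition, fix $0<s<2$ and put $p=3-s$, $\theta=s/(5-s)$. Let $V_b=V_*+bW$, where $V_*$ and $W$ are real, radial and integrable, and
$$\begin{gathered}\hat V_*(k)>0\ \ (k\ne0),\qquad \hat V_*(k)=ck^2+o(k^2)\ \ (k\to0),\qquad \hat W(0)=1,\\ \hat V_*=A|k|^{-p}+O(|k|^{-p-2}),\qquad \hat W=A'|k|^{-p}+O(|k|^{-p-2})\quad(k\to\infty).\end{gathered}\tag{3}$$
Here $c,A>0$ and $A'\in\mathbb R$. Then $b=8\pi a_{\rm Born}$, and $V_b$ has a repulsive core $r^{-s}$ for small $b$.

Bogoliubov's correlation energy
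$$\mathcal B[\hat w]=\frac12\int_k\Big(k^2+\hat w-\sqrt{k^4+2k^2\hat w}\Big)\tag{4}$$
is increasing in $\hat w\ge0$. By scaling, $\mathcal B[t|k|^{-p}]=Jt^{1+\theta}$ with $0<J<\infty$. Put $K=JA^{1+\theta}$ and
$$F(N,b)=\inf_{\rho\ge0,\ \int\rho=N}\int\Big(\frac c2|\nabla\rho|^2+\frac b2\rho^2-K\rho^{1+\theta}\Big)dx. \tag{5}$$

**Theorem 2.** *If $N\to\infty$ and $b\to0$, at any relative rate and with any sign of $b$, then*
$$E_N(V_b)/F(N,b)\to1. \tag{6}$$
*In particular, $F(1,0)<0$ and*
$$E_N(V_*)=\big(F(1,0)+o(1)\big)\,N^{(25-6s)/(25-8s)}. \tag{7}$$

For a smooth potential, let $e_0$ be the infimum of $\mathcal E(\mu)=\frac12\iint V(x-y)\,d\mu\, d\mu$ over probability measures, and let $\mathcal M$ be the set of minimizers. Collapse occurs exactly when $e_0<0$ [2, 3].

**Theorem 3.** *If $V$ is a Schwartz function and $e_0<0$, then $\mathcal M\neq\emptyset$ and*
$$E_N=e_0N^2+e_1N^{3/2}+o(N^{3/2}),\qquad e_1=\inf_{\mu\in\mathcal M}\int{\rm tr}\sqrt{\tfrac12\nabla^2(V*\mu)}\;d\mu. \tag{8}$$

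Here $\nabla^2$ is the Hessian matrix. The minimizers need be neither unique nor nondegenerate.

### Scales in Theorem 2

Put $L_0=N^{(1-\theta)/(5-3\theta)}$ and $\tau=bL_0^2$. Define a length $L$ and a density $\bar\rho=N/L^3$ by

- $L=L_0$ if $|\tau|\le1$;
- $L=|b|^{-1/2}$ if $\tau<-1$;
- $\bar\rho=b^{-1/(1-\theta)}$ if $\tau>1$.

In all cases $L,\bar\rho\to\infty$. Write $(\bar\rho L^{-2},b\bar\rho,\bar\rho^{\theta})=\Lambda\omega$ with $\Lambda>0$ and $\max_j|\omega_j|=1$. Then $\Lambda\to\infty$. In the three cases, $\omega$ equals $(1,\tau,1)$, $(1,-1,\omega_3)$ and $(\omega_1,1,1)$, with $\omega_1,\omega_3\in(0,1]$. The substitution $\rho=\bar\rho\varrho(x/L)$ gives $F=N\Lambda\Phi(\omega)$, where
$$\Phi(\omega)=\inf_{\varrho\ge0,\ \int\varrho=1}\int\Big(\frac{c\omega_1}2|\nabla\varrho|^2+\frac{\omega_2}2\varrho^2-K\omega_3\varrho^{1+\theta}\Big). \tag{9}$$

Passing to a subsequence, assume $\omega\to\omega^*$. The Nash and Hölder inequalities give $\int\varrho^2\le C\|\nabla\varrho\|_2^{6/5}$ and $\int\varrho^{1+\theta}\le(\int\varrho^2)^\theta$. Thus $\Phi$ is finite for $\omega_1>0$, and also for $\omega_1=0<\omega_2$. Spreading out $\varrho$ shows that $\Phi(\omega^*)<0$.

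The function $\Phi$ is continuous at $\omega^*$. For $\omega_1^*>0$, this follows from concavity. For $\omega_1^*=0$, it follows from upper semicontinuity and $\Phi(\omega)\ge\Phi(0,\omega_2,\omega_3)$. It therefore suffices to prove
$$E_N(V_b)/(N\Lambda)\to\Phi(\omega^*). \tag{10}$$

Below, $G_m$ denotes the Bessel kernel with $\hat G_m=(k^2+m^2)^{-p/2}$. It satisfies $0<G_m\le C|x|^{-s}$. With $A_b=A+bA'$, the difference $V_b-A_bG_1$ is bounded uniformly in small $b$, by (3).

## 3. Variational Estimation with Correlated Trial Functions

We use Bogoliubov states, following [7, 9]. Take real $\phi,g_1,\dots,g_l\in C_c^\infty$ with $\sum g_j^2\le1$. Take also radial $S_j>0$ with $S_j-1\in C_c^\infty(\mathbb R^3\setminus\{0\})$. For a momentum scale $k_B$, define
$$\begin{gathered}\varphi=\sqrt{\bar\rho}\,\phi(x/L),\qquad \gamma_j=\frac{(1-S_j)^2}{4S_j},\qquad \alpha_j=\frac{S_j^2-1}{4S_j},\\ \gamma=\sum_jg_j(x/L)\,\gamma_j(-i\nabla/k_B)\,g_j(x/L),\end{gathered}\tag{11}$$
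and define $\alpha$ from the $\alpha_j$ in the same way.

Since $\alpha_j^2=\gamma_j(1+\gamma_j)$, the operator $\left(\begin{smallmatrix}\gamma&\alpha\\ \alpha&1+\gamma\end{smallmatrix}\right)$ is nonnegative. Every such operator with ${\rm tr}\,\gamma<\infty$ is the generalized density matrix of a quasi-free state on Fock space [11, Sec. 1.3]. Shift the field of this state by $\varphi$, and put $\rho(x)=\varphi(x)^2+\gamma(x,x)$. Wick's theorem gives
$$\begin{aligned}\langle H\rangle={}&\int|\nabla\varphi|^2+\frac12\int_k\hat V|\hat\rho|^2+{\rm tr}(-\Delta\gamma)\\&+\iint V(x-y)\varphi(x)\varphi(y)(\gamma+\alpha)(x,y)\\&+\frac12\iint V(x-y)\big(\gamma(x,y)^2+\alpha(x,y)^2\big).\end{aligned}\tag{12}$$
Note that $\gamma_j+\alpha_j=(S_j-1)/2$.

**Proof of Theorem 1.** Take $k_B=1$, $l=1$, $\int\phi^2=1$, and $g_1=1$ on ${\rm supp}\,\phi$. Divide (12) by $L^3$, and let $L\to\infty$ at fixed $\bar\rho$. The first term vanishes, and the second has a nonpositive limit because $\hat V(0)\le0$. The fourth tends to $\frac12\bar\rho\int_k\hat V(S_1-1)$. The remaining two have limits independent of $\bar\rho$.

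The particle number satisfies $\langle\mathcal N\rangle/L^3=\bar\rho+{\rm const}$, and $\langle H\rangle\ge e_\infty\langle\mathcal N\rangle$. Letting $\bar\rho\to\infty$, we obtain
$$e_\infty\le\tfrac12\int_k\hat V(S_1-1).$$
If $\hat V<0$ on a spherical shell, make $S_1$ large there. If $\hat V\ge0$, let $S_1\le1$ decrease to zero. When $0\le\hat V\in L^1$, the opposite bound follows from (2). ∎

**Upper bound in (10).** Use the scales of Section 2, and take $k_B=(A\bar\rho)^{1/(2+p)}$. Then
$$L^3k_B^5=NA^{1+\theta}\bar\rho^\theta,\qquad k_B^3/\bar\rho\to0.$$
Fix $\phi,g_j,S_j$, with $\varrho=\phi^2$ and $\int\varrho<1$. We estimate the terms of (12).

The first term is $O(N/L^2)$.

In the second, $\rho(Lx)/\bar\rho\to\varrho$ in $C_c^\infty$. Since $|\hat V_*|\le Ck^2$, dominated convergence shows that this term equals
$$N\Lambda\Big[\int\Big(\frac{c\omega_1^*}2|\nabla\varrho|^2+\frac{\omega_2^*}2\varrho^2\Big)+o(1)\Big].$$

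The function $k_B^p\hat V_b(k_Bk)$ tends to $A|k|^{-p}$ and is bounded by $C|k|^{-p}$. Also, the Fourier transforms of $g_j(x/L)$ and $\varphi g_j(x/L)$ are concentrated at momenta $1/L\ll k_B$. By dominated convergence, the third and fourth terms add up to
$$L^3k_B^5\Big[\sum_j\int dx\,g_j^2\int_k\Big(k^2\frac{(1-S_j)^2}{4S_j}+\frac{\varrho(x)}{|k|^p}\,\frac{S_j-1}2\Big)+o(1)\Big].$$
The $k$-integral is smallest for $S=(1+2\varrho|k|^{-p-2})^{-1/2}$, where it equals $-J\varrho^{1+\theta}$. Choose the $g_j$ to approximate indicators of small disjoint cubes. On each cube, cut off the optimal $S-1$ near $k=0$ and $k=\infty$. The sum then comes arbitrarily close to $-J\int\varrho^{1+\theta}$.

The kernels of $\gamma$ and $\alpha$ are bounded by $Ck_B^3\langle k_B(x-y)\rangle^{-4}$ and vanish for $|x|>CL$. Since $|V_b|\le C(1+|x|^{-s})$, the last term is $O(L^3k_B^{3+s})=o(N\Lambda)$.

It remains to fix the particle number. We have $\langle\mathcal N\rangle/N\to\int\varrho<1$ and
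$${\rm Var}\,\mathcal N=(\varphi,(1+2\gamma+2\alpha)\varphi)+{\rm tr}(\gamma+\gamma^2+\alpha^2)\le CN.$$
Moreover, $E_{N'}\ge E_N$ for $N'\le N$, and $0\ge E_{N'}\ge-CN'^2$ for all $N'$. Therefore
$$\langle H\rangle\ge E_N-C\langle\mathcal N^2 1_{\mathcal N>N}\rangle\ge E_N-C\,{\rm Var}\,\mathcal N\ge E_N-CN.$$
Squares of $C_c^\infty$ functions are dense among the nonnegative functions in $H^1\cap L^1$. Hence $\limsup E_N/(N\Lambda)\le\Phi(\omega^*)$.

## 4. Estimation from Below in One Cell

We first bound the energy of particles in a smooth neutralizing background. For $s=1$, this is a version of the one-component bound of [8]. The proof here is different and covers all $0<s<2$.

**Lemma.** *Fix $m>0$, $\varepsilon>0$, and $0\le f\in C_c^\infty$ with $\int f=1$. There is a constant $C$ such that, for all $N$ and all $A_1\in[A/2,2A]$,*
$$\begin{aligned}T+A_1\Big[&\sum_{i<j}G_m(x_i-x_j)-N\sum_iG_m*f(x_i)+\frac{N^2}2(f,G_m*f)\Big]\\&\ge-(J+\varepsilon)A_1^{1+\theta}\|f\|_\infty^\theta N^{1+\theta}-CN.\end{aligned}\tag{13}$$
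*No symmetry of the wave function is required.*

**Proof.** Only large $N$ needs consideration. Measure lengths in units of $1/k_B$, where now $k_B=(A_1N\|f\|_\infty)^{1/(2+p)}$. Put
$$n=\frac{k_B^{p-1}}{A_1},\qquad t(x)=\frac{f(x/k_B)}{\|f\|_\infty},\qquad \mu=\frac1n\sum_i\delta_{x_i},\qquad \nu=\mu-t.$$
Then $n\to\infty$, $0\le t\le1$, and $\int t=\int d\mu=N/n=:\Omega$. Because $p<3$, we have $n\|\nabla t\|_{H^2}^2=O(nk_B^{-2}\Omega)=o(\Omega)$.

For an even kernel $y$, define
$$Q[y]=\frac1n\sum_{i<j}y(x_i-x_j)-\sum_iy*t(x_i)+\frac n2(t,y*t). \tag{14}$$
If $\hat y\in L^1$, then $Q[y]=\frac n2\int_k\hat y|\hat\nu|^2-\frac12y(0)\Omega$. In these units, we must prove
$$T+Q[G_{m/k_B}]\ge-(J+\varepsilon)\Omega.$$

We measure density fluctuations globally and locally by
$$D^2=\int_k\langle k\rangle^{-p-2}|\hat\nu|^2,\qquad q_\ell=\langle x\rangle^{-4}*\big|\langle i\nabla\rangle^{-\ell}\nu\big|^2,\qquad \ell\in\{1+p/2,\ 3\}.$$
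Clearly $\int q_\ell\le CD^2$ and $|(g,\nu)|\le\|g\|_{H^3}D$. For $q=q_\ell$ and a Schwartz function $g$, we also have
$$|\partial^\beta q|\le C_\beta q,\qquad |g*\nu|\le C_g\sqrt q,\qquad \int\min(q,\sqrt q)\,d\mu\le CD^2. \tag{15}$$
The first bound is inherited from $\langle x\rangle^{-4}$, and it makes the values of $q$ on a unit cube comparable. The second is the Cauchy–Schwarz inequality, with $C_g$ controlled by a Schwartz seminorm. Applied to a bump function, it shows that the $\mu$-mass of a unit cube is at most $C(1+\sqrt q)$. Summation over cubes gives the third.

**Step 1: momenta of order one.** Let $w$ be radial, with $\sqrt{\hat w}\in C_c^\infty(\mathbb R^3\setminus\{0\})$. We claim that, for each $\eta>0$ and large $N$,
$$T+Q[w]\ge-(\mathcal B[\hat w]+\eta)\Omega-\eta nD^2. \tag{16}$$

Expanding $\sum_i\|(\nabla_i+X_i)\Psi\|^2\ge0$ gives
$$T\ge\sum_i\big({\rm div}_{x_i}X_i-|X_i|^2\big) \tag{17}$$
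for bounded real fields $X_i$ with bounded derivatives. We take the logarithmic gradient of a Bogoliubov–Zubarev wave function [12] and switch it off where fluctuations are large. Define
$$\hat u=\frac{\hat w}{k^2+\sqrt{k^4+2k^2\hat w}},\qquad z=-\Delta u(0).$$
Then $k^2(\hat u+\hat u^2)=\hat w/2$ and $z=\frac12w(0)-\mathcal B[\hat w]$.

Let $0\le\Theta\le1$ be smooth, equal to $1$ below $-2$ and to $0$ above $-1$. For small $\kappa>0$ and $q=q_3$, put
$$\zeta=\Theta(\kappa\ln q),\qquad X=\zeta\,\nabla u*\nu,\qquad X_i=X(x_i).$$
On ${\rm supp}\,\zeta$ we have $q\le e^{-1/\kappa}\le\kappa^2$. By (15), $|\partial^\beta\zeta|\le C\kappa$ for $\beta\ne0$, and $|\partial^\beta X|\le C\sqrt q\,1_{q\le\kappa^2}$ for all $\beta$.

The field $X$ itself depends on $x_i$, through $\nabla u*\nu$ and through $q$. At fixed $x$, we have $|\partial_{x_i}q(x)|\le C\sqrt{q(x)}/n$, because $\nabla\langle i\nabla\rangle^{-3}\delta\in L^2$. Consequently,
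$$\sum_i{\rm div}_{x_i}X_i=n\int{\rm div}X\,d\mu+z\int\zeta\,d\mu+O(\kappa\Omega).$$
Since $\zeta=1$ for $q\le e^{-2/\kappa}$, (15) gives $\int\zeta\,d\mu\ge\Omega-C_\kappa D^2$.

Let $P$ be the multiplier $|k|\sqrt{\hat u}$, so that ${\rm div}X=-\zeta P^2\nu+\nabla\zeta\cdot\nabla u*\nu$. The last term has $H^3$ norm at most $C\kappa D$. The commutator $[\zeta,P]$ has kernel $(\zeta(x)-\zeta(y))$ times a Schwartz function of $x-y$. Its norm from $L^2$ to $H^3$ is therefore at most $C\kappa$. Thus $(\zeta P^2\nu,\nu)\le\|P\nu\|_2^2+C\kappa D^2$, and
$$\int{\rm div}X\,d\mu=({\rm div}X,\nu)-\int X\cdot\nabla t\ge-\int_kk^2\hat u|\hat\nu|^2-C\kappa D^2-CD\|\nabla t\|_2.$$
Finally, $\||X|^2\|_{H^3}\le C\kappa D$ and $t\le1$ give
$$\int|X|^2d\mu\le\int_kk^2\hat u^2|\hat\nu|^2+C\kappa D^2.$$

Substitution into (17) yields
$$T+Q[w]\ge-\mathcal B[\hat w]\Omega-C\kappa(\Omega+nD^2)-C_\kappa D^2-CnD\|\nabla t\|_2.$$
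Taking $\kappa$ small and then $N$ large proves (16).

**Step 2: high momenta.** Fix a radial $\hat\psi\in C_c^\infty$ with $0\le\hat\psi\le1$ and $\hat\psi=1$ near zero. Put $\hat y_M=(1-\hat\psi)\hat G_M$. We claim that, for each $\eta>0$, there is $M\ge2$ such that, for large $N$,
$$\eta T+Q[y_M]\ge-\eta\Omega-\eta nD^2. \tag{18}$$

With $\nu_i=\nu-\delta_{x_i}/n$ and $U_i=y_M*\nu_i$, we have
$$Q[y_M]=\frac12\sum_iU_i(x_i)-\frac n2(\nu,y_M*t).$$
The last term is bounded by $CnD\|\nabla t\|_{H^2}$, because $\hat y_M$ vanishes near zero.

As in Dyson's method [13], consider particle $i$ with all the others fixed. Put $\sigma=\langle i\nabla\rangle^{-1-p/2}\nu_i$ and $q^{(i)}=\langle x\rangle^{-4}*\sigma^2$. The first two bounds of (15) hold for $\nu_i$ and $q^{(i)}$. Since $G_M\ge0$,
$$U_i\ge-G_M*t-G_M*\psi*\nu_i\ge-CM^{-p}\big(1+\sqrt{q^{(i)}}\big). \tag{19}$$

Also $U_i={\rm div}\,Y$, where $Y=\mathcal K*\sigma$ and $\hat{\mathcal K}=-ik|k|^{-2}\hat y_M\langle k\rangle^{1+p/2}$. With $d=(p-1)/4>0$,
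$$|\partial^\beta\hat{\mathcal K}|\le C_\beta M^{-d}\langle k\rangle^{-1/2-d-|\beta|}.$$
The standard kernel estimate for such symbols [14, Ch. VI] gives $|\mathcal K(x)|\le CM^{-d}|x|^{d-5/2}\langle x\rangle^{-10}$. This function is locally in $L^{6/5}$. Split $\sigma$ over unit cubes, and apply the Young and Cauchy–Schwarz inequalities. For every unit cube $\Box$, we obtain
$$\|Y\|_{L^3(\Box)}\le CM^{-d}\sqrt{q^{(i)}(x)},\qquad x\in\Box. \tag{20}$$

Let $0\le\zeta\le1$ now be a smooth function of $q^{(i)}$, equal to $1$ for $q^{(i)}\le1$ and to $0$ for $q^{(i)}\ge2$. For $g\in H^1$,
$$\int\zeta U_i|g|^2=-\int Y\cdot\big(|g|^2\nabla\zeta+2\zeta\,{\rm Re}\,\bar g\nabla g\big).$$
On a cube meeting ${\rm supp}\,\zeta$, we have $q^{(i)}\le C$ and $|\nabla\zeta|\le Cq^{(i)}$. By (20) and $H^1(\Box)\subset L^6(\Box)$, its contribution has absolute value at most $CM^{-d}\int_\Box(|\nabla g|^2+q^{(i)}|g|^2)$. Using (19) for $(1-\zeta)U_i$, we arrive at
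$$U_i\ge-CM^{-d}\Big(-\Delta+\min\big(q^{(i)},\sqrt{q^{(i)}}\big)\Big).$$

By Minkowski's inequality, $\sqrt{q^{(i)}}\le\sqrt{q_{1+p/2}}+C/n$. Summing over $i$ and using (15) gives
$$\sum_iU_i(x_i)\ge-CM^{-d}(T+nD^2+N/n^2).$$
This proves (18).

**Step 3: combination.** Write $G_{m/k_B}=y_M+v$. For $M\ge2$ and large $N$,
$$c_0\langle k\rangle^{-p-2}\le\hat G_1-\hat G_2\le\hat v\le\hat v_0:=|k|^{-p}-\hat y_M,$$
where $c_0>0$ depends only on $p$. The function $\hat v_0$ is integrable, and $\hat v\to\hat v_0$ locally uniformly away from zero.

For small $\varepsilon$, take $\eta=\varepsilon c_0/4$ and fix $M$ by Step 2. Set
$$\hat w=\vartheta^2\big(\hat v_0-2\varepsilon c_0\langle k\rangle^{-p-2}\big).$$
Here $0\le\vartheta\le1$ is a radial cutoff in $C_c^\infty(\mathbb R^3\setminus\{0\})$, chosen so that $\int_k(\hat v_0-\hat w)\le C\varepsilon$ with $C=C(p)$. For large $N$, we have $\hat v\ge\hat w+\varepsilon c_0\langle k\rangle^{-p-2}$. Hence
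$$Q[v]\ge Q[w]+2\eta nD^2-C\varepsilon\Omega.$$
Apply (16) to $w/(1-\eta)$, multiply by $1-\eta$, and add (18). The terms containing $D$ cancel or are positive. Since $\hat w\le|k|^{-p}$,
$$T+Q[G_{m/k_B}]\ge-\big(J(1-\eta)^{-\theta}+C\varepsilon\big)\Omega.$$
As $\varepsilon$ is arbitrary, the Lemma follows. ∎

## 5. Estimation from Below for the Whole System

We average (13) over the position of the cell, adapting the sliding method of Conlon, Lieb and Yau [15].

Fix a small $\varepsilon>0$. Choose a radial $\chi\in C_c^\infty$ with $\chi\ge0$ and $\max\chi=1$, and put
$$\xi=\chi^2,\qquad Z=\int\xi,\qquad f=\xi/Z,\qquad \lambda=Z\Big/\int\xi^2.$$
Taking $\chi$ close to the indicator of a ball ensures $\lambda\le1+\varepsilon$. Dilations of $\chi$ do not change $\lambda$.

For a normalized $\Psi$, a centre $y$, and $I\subset\{1,\dots,N\}$, let
$$\Psi_{I,y}=\Psi\prod_{i\in I}\chi(x_i-y)\prod_{i\notin I}\sqrt{1-\xi(x_i-y)}.$$
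Thus, at given positions, particle $i$ joins the cell independently with probability $\xi(x_i-y)$. Apply (13) to the variables in $I$, with $A_1=\lambda A_b$ and background $f(\cdot-y)$. Then sum over $I$ and integrate with $dy/Z$.

Since $\int\chi\nabla\chi=0$, the kinetic energies add up to $\langle T\rangle+O(N)$. The terms involving two different particles give the pair potential $A_b\Sigma$, where
$$\Sigma=\frac\lambda Z\Big[G_m\cdot(\xi*\xi)-2\,\xi*\big(\xi\cdot(G_m*f)\big)+(f,G_m*f)\,\xi*\xi\Big].$$
The terms involving only one particle give $O(N)$.

For the right-hand side, put $\rho(y)=\sum_if(y-x_i)$, so that $\int\rho=N$. Conditioning on $i\in I$ and using Jensen's inequality, we find
$$\mathbb E|I|^{1+\theta}\le Z\rho\,(1+Z\rho)^\theta\le(Z\rho)^{1+\theta}+Z\rho.$$
For small $|b|$, it follows that
$$T+A_b\sum_{i<j}\Sigma(x_i-x_j)\ge-(1+C\varepsilon)K\int\rho^{1+\theta}-C_{\varepsilon,\chi,m}N. \tag{21}$$

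Next we compare $A_b\Sigma$ with $V_b$. Direct integration gives $\hat\Sigma(0)=0$. The transform of the first term of $\Sigma$ is an average of $\hat G_m$ against an even, rapidly decreasing probability density. The other two terms are Schwartz functions with seminorms $O(m^{-p})$. For $m\ge1$, Taylor's formula therefore gives
$$|\hat\Sigma|\le C_\chi m^{-p}k^2,\qquad |\hat\Sigma-\hat G_m|\le C_\chi(k^2+m^2)^{-1-p/2}+C_\chi m^{-p}\langle k\rangle^{-6}. \tag{22}$$
In particular, $R_b=\hat V_b-A_b\hat\Sigma$ is integrable. We claim that $\chi$ and $m$ can be chosen so that, for all small $|b|$,
$$R_b\ge\big[(1-3\varepsilon)ck^2+b-\varepsilon|b|\big]\hat f^{\,2}. \tag{23}$$

By (3), there are $k_0>0$ and $m_0\ge1$ such that $\hat V_*\ge(1-\varepsilon)ck^2$ for $|k|\le k_0$, and $\hat V_*\ge A\hat G_{m_0}$ for $|k|\ge k_0$. For $m\ge2m_0$,
$$\hat G_{m_0}-\hat G_m\ge\tfrac12(\hat G_{m_0}-\hat G_{2m_0})+\tfrac p4(m^2-m_0^2)(k^2+m^2)^{-1-p/2}.$$
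For $m$ large, depending on $\chi$, (22) now implies
$$R_0\ge(1-2\varepsilon)ck^2\quad(|k|\le k_0),\qquad R_0\ge c_1\langle k\rangle^{-p-2}\quad(|k|\ge k_0).$$
The constant $c_1>0$ is independent of $\chi$ and $m$. First dilate $\chi$ until $ck^2\hat f^{\,2}\le c_1\langle k\rangle^{-p-2}$ for $|k|\ge k_0$, and then fix $m$. This gives $R_0\ge(1-2\varepsilon)ck^2\hat f^{\,2}$ everywhere.

Further, $R_b=R_0+bR'$, where $R'$ is continuous, $R'(0)=1$ and $|R'|\le C\langle k\rangle^{-p-2}$. In a neighbourhood of zero, $|R'-\hat f^{\,2}|\le\varepsilon\hat f^{\,2}$. Outside it, $|b|(|R'|+2\hat f^{\,2})\le\varepsilon R_0$ for small $|b|$. This proves (23).

Apply (2) to $V_b-A_b\Sigma$, use (23), and add (21). The result is
$$E_N(V_b)\ge N\Lambda\,\Phi\big((1-3\varepsilon)\omega_1,\ \omega_2-\varepsilon|\omega_2|,\ (1+C\varepsilon)\omega_3\big)-C_\varepsilon N.$$
Since $\Lambda\to\infty$, the continuity of $\Phi$ gives the lower bound in (10). This proves (6). Formula (7) follows by scaling, because $N\Lambda=N^{(5-\theta)/(5-3\theta)}$ at $b=0$. ∎

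## 6. Estimation for Smooth Potentials

We now prove Theorem 3. Define
$$e(h)=\inf_{\|\phi\|_2=1}\Big\{h^2\int|\nabla\phi|^2+\mathcal E(\phi^2)\Big\}.$$
Lewin's mean-field estimate [5, Sec. 3], applied to the potential $(N-1)V$, states that for $N\ge4$
$$0\le N(N-1)\,e\big((N-1)^{-1/2}\big)-E_N\le\frac{N(N-1)}{N-3}\int_k|\hat V|.$$
It thus suffices to show that $e(h)=e_0+e_1h+o(h)$.

A fragment of mass $\lambda\le1$ has energy at least $\lambda^2e(h)$, and likewise at $h=0$. When the infimum is negative, this excludes both vanishing and splitting of minimizing sequences. By concentration–compactness [16], such sequences are precompact up to translations. In particular, $\mathcal M\ne\emptyset$.

**Upper bound.** Let $\mu\in\mathcal M$ and $U=V*\mu$. Varying $\mu$ shows that $U$ attains its minimum at every point of ${\rm supp}\,\mu$. Hence $\nabla^2U\ge0$ there.

Replace each point $x$ of $\mu$ by a Gaussian with covariance $h\Gamma(x)$, where $\Gamma=(2\nabla^2U+\eta)^{-1/2}$. Convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ and Taylor's formula give
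$$e(h)\le e_0+h\int{\rm tr}\big(\tfrac14\Gamma^{-1}+\tfrac12\Gamma\,\nabla^2U\big)d\mu+O_\eta(h^2).$$
Letting $h\to0$ and then $\eta\to0$, we obtain $\limsup(e(h)-e_0)/h\le e_1$.

**Lower bound.** For small $h$, we have $e(h)<0$, and there is a minimizer $\phi_h>0$. Put $U_h=V*\phi_h^2$ and $T_h=\int|\nabla\phi_h|^2$. Every sequence $h\to0$ has a subsequence along which, after translations, $\phi_h^2$ converges weakly to some $\mu\in\mathcal M$. Then $U_h\to V*\mu$ uniformly with all derivatives.

Being positive, $\phi_h$ is the ground state of $-h^2\Delta+U_h$. A Gaussian trial function bounds the eigenvalue by $\min U_h+Ch$. Since $|\nabla U_h|^2\le C(U_h-\min U_h)$, we obtain the first two of the bounds
$$hT_h\le C,\qquad \int|\nabla U_h|^2\phi_h^2\le Ch,\qquad \int|\nabla U_h|^2|\nabla\phi_h|^2\le C. \tag{24}$$
The third follows by testing the eigenvalue equation with $|\nabla U_h|^2\phi_h$.

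Let $B=((\nabla^2U_h)^2+\eta)^{-1/4}$ and $Y=B^2\nabla U_h$. The Jacobian matrix of $Y$ satisfies $\|\nabla Y\|\le1+C_\eta|\nabla U_h|$. Test the equation with $2Y\cdot\nabla\phi_h+\phi_h\,{\rm div}Y$. By (24),
$$\int|B\nabla U_h|^2\phi_h^2=2h^2\int\nabla\phi_h\cdot(\nabla Y)\nabla\phi_h+O_\eta(h^2)\le2h^2T_h+O_\eta(h^{3/2}).$$
Integration by parts and the Cauchy–Schwarz inequality now give
$$\int{\rm tr}(B\nabla^2U_h)\,\phi_h^2=\int{\rm div}(B\nabla U_h)\,\phi_h^2+O_\eta(h^{1/2})\le2\sqrt2\,hT_h+o(1).$$
Letting $h\to0$ and then $\eta\to0$ shows that $\liminf hT_h\ge e_1/2$.

As a function of $h^2$, $e$ is concave, and its derivative equals $T_h$ almost everywhere. Therefore
$$e(h)-e_0=\int_0^h2h'T_{h'}\,dh'\ge(e_1-o(1))\,h.\qquad∎$$

## 7. Discussion

Consider the potential
$$V=V_1\frac{e^{-r/r_1}}r-V_2\frac{e^{-r/r_2}}r,\qquad r_1<r_2,\quad V_1,V_2>0.$$
By Theorem 1, it produces a collapse if $V_1r_1^2\le V_2r_2^2$. In the opposite case, $V-4\pi(V_1-V_2)G_m$ is bounded and positive definite for large $m$, so (2) excludes a collapse. The condition $a_{\rm Born}\le0$ is thus necessary and sufficient for this family.

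At equality, (3) holds with $s=1$, $A=4\pi(V_1-V_2)$ and $c=Ar_1^2r_2^2$. Hence
$$E_N\sim-|F(1,0)|\,N^{19/17}.$$
Every product of identical one-particle functions has positive energy here, because $\hat V\ge0$. The collapse is caused entirely by correlations. The law holds at every overall strength of the potential, including strengths at which $a$ is infinite.

Theorem 2 also describes the two sides of the threshold. As $b\to0$,
$$\frac{E_N}N\sim-(1-\theta)K\Big(\frac{2\theta K}b\Big)^{\theta/(1-\theta)}\quad(\tau\to+\infty),\qquad \frac{E_N}{N^2}\sim\Phi(1,-1,0)\,|b|^{5/2}\quad(\tau\to-\infty).$$
For Yukawa forces, the stable side is self-bound, with a binding energy per particle that diverges as $a_{\rm Born}^{-1/3}$. The transition occupies the window $|a_{\rm Born}|\sim N^{-6/17}$. Petrov's droplets [17] also arise from a nearly vanishing mean field. There the correlation energy is positive and prevents the collapse, whereas here it is negative and causes it.

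The density diverges at the threshold. Let $W\ge0$ be a smooth radial bump of integral one, and take states whose energy is $E_N(V_*)(1+o(1))$. Use them as trial functions for $b=\pm L_0^{-2}$. The function $\Phi(1,\tau,1)$ is negative, concave and tends to zero as $\tau\to+\infty$, so it is strictly increasing. By (6), the mean density around a particle, $\frac2N\langle\sum_{i<j}W(x_i-x_j)\rangle$, lies between two positive multiples of $N^{2/(5-3\theta)}$. For $s=1$, this is $N^{8/17}$.

For the potential $V_{01}e^{-r^2/r_{01}^2}-V_{02}e^{-r^2/r_{02}^2}$ of [1], formula (8) replaces the one-sided estimate of that paper in the whole collapse region. For example, suppose that $\Delta_0=V_{02}/r_{02}^2-V_{01}/r_{01}^2>0$. Then $V$ has its unique minimum at zero, $\mathcal M$ consists of point masses, and
$$E_N=\tfrac12(V_{01}-V_{02})N^2+3\sqrt{\Delta_0}\,N^{3/2}+o(N^{3/2}).$$
The coefficient $e_1$ is a zero-point energy, analogous to the one proposed for strictly correlated electrons [18].

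## 8. Conclusions

The condition $a_{\rm Born}\le0$ implies a collapse for all the potentials considered, except bounded positive definite ones. Under assumptions (3), the leading energy throughout the transition is given by the functional (5). It depends on the Born length, the curvature of $\hat V$ at zero and the core, but not on the scattering length. For smooth potentials, the energy of the collapsed system obeys (8). We have not determined the threshold law for cores with $s\ge2$, or for instabilities that set in at $a_{\rm Born}>0$.
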